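\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}

\title[The limited range is necessary]{The limited range is necessary: the bilinear Hilbert transform on UMD function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Bourgain--Rubio de Francia theorem on UMD function spaces fails for the bilinear Hilbert transform, and we locate the threshold. Let $1\le r_0,r_1,r_2\le2$. The transform extends boundedly to every triple of Banach function spaces with $X_0X_1X_2=L^1$ whose concavifications $X_i^{r_i}$ are UMD if and only if
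\[ \frac1{r_0}+\frac1{r_1}+\frac1{r_2}\le2. \]
Sufficiency comes from the known limited range theory; we prove necessity. Our examples are symmetric sequence spaces, arbitrarily close to Lebesgue spaces, on which the transform has almost no cancellation between scales. The construction also applies to the bilinear maximal operator and to multilinear Hilbert transforms of every order. Finally, we show that the weighted norm of the bilinear Hilbert transform is not controlled by that of the bilinear maximal operator.
\end{abstract}

\maketitle

\section{Introduction}

One of the main uses of weighted inequalities is to produce vector-valued ones. In the linear theory this principle was put in final form by Bourgain \cite{Bo84} and Rubio de Francia \cite{RdF}: an operator that satisfies the Muckenhoupt $A_p$ inequalities is bounded on $L^p(\re;X)$, $1<p<\infty$, for every Banach function space $X$ with the UMD property. For the Hilbert transform this property is also necessary \cite{Bo83}. Lorist and Nieraeth \cite{LN1} gave a multilinear version. It shows that a bilinear Calder\'on--Zygmund operator $T$ satisfies
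\begin{equation}\label{eq:ext}
T:L^{p_1}(\re;X_1)\times L^{p_2}(\re;X_2)\longrightarrow L^p(\re;X_1X_2)
\end{equation}
whenever $X_1$ and $X_2$ are UMD function spaces, $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. Here $X_1X_2$ is the space of pointwise products.

This paper is about \eqref{eq:ext} for the bilinear Hilbert transform,
\[ BH(f_1,f_2)(x)=\mathrm{p.v.}\int_\re f_1(x-t)f_2(x+t)\,\frac{dt}t, \]
whose scalar bounds are due to Lacey and Thiele \cite{LT}. Benea and Muscalu \cite{BM} proved inequalities with values in $\ell^s$ and in iterated Lebesgue spaces. Culiuc, Di Plinio and Ou \cite{CDO} found the first weighted estimates, and Cruz-Uribe and Martell \cite{CM} developed limited range, multilinear extrapolation in order to derive weighted and vector-valued inequalities from them; see also \cite{LMO}. This approach was carried over to general function spaces in \cite{LN1,LN2}. Results for intermediate UMD spaces were obtained by time-frequency methods in \cite{AU,DLMV}.

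All of these theorems assume more than the UMD property, and they leave open whether any further assumption is needed. For weights, a restriction is already visible at a single scale. For function spaces it is not: by H\"older's inequality, each dyadic piece of $BH$ satisfies \eqref{eq:ext} with a uniform constant as soon as $p\ge1$ and $X_1X_2$ is a Banach space. We will show that a restriction is nevertheless necessary.

To state our results we need some notation. Given a function space $X$ and $r>0$, let $X^r$ be the space with $\|f\|_{X^r}=\||f|^{1/r}\|_X^r$, so that $(L^p)^r=L^{p/r}$. Given $\vec r=(r_0,\ldots,r_m)\in[1,\infty)^{m+1}$, we say that a tuple $(X_0,\ldots,X_m)$ of Banach function spaces over one measure space belongs to $\U(\vec r\,)$ if
\[ X_0X_1\cdots X_m=L^1 \quad\text{and each $X_i^{r_i}$ is a UMD Banach function space.} \]
Equalities of spaces are understood up to equivalence of quasi-norms. The spaces $X_i$ are then UMD, and the class $\U(\vec r\,)$ shrinks as the $r_i$ grow. The limited range theory gives the following.

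\begin{theorem}[\cite{CDO,LN2}]\label{thm:known}
Let $1\le r_0,r_1,r_2\le2$ satisfy $\sum_i\frac1{r_i}\le2$, and let $(X_0,X_1,X_2)\in\U(\vec r\,)$. If $r_i<p_i<\infty$ and $\sum_i\frac1{p_i}=1$, then
\begin{equation}\label{eq:bh}
BH:L^{p_1}(\re;X_1)\times L^{p_2}(\re;X_2)\longrightarrow L^{p_0'}(\re;X_0').
\end{equation}
\end{theorem}

Our main result is the converse, which we prove for operators of any order. Fix $m\ge2$ and distinct non-zero integers $a_1,\ldots,a_m$, and define
\begin{align*}
H(\vec f\,)(x)&=\mathrm{p.v.}\int_\re\prod_{i=1}^m f_i(x+a_it)\,\frac{dt}t,\\
\M(\vec f\,)(x)&=\sup_{R>0}\frac1{2R}\int_{-R}^R\prod_{i=1}^m|f_i(x+a_it)|\,dt.
\end{align*}
When $(a_1,a_2)=(-1,1)$ these are $BH$ and the bilinear maximal operator of Lacey \cite{La}. They act coordinatewise on sequence-valued functions. A sequence space is called symmetric if its norm is invariant under permutations.

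\begin{theorem}\label{thm:main}
Let $\vec r\in[1,\infty)^{m+1}$ satisfy
\[ s:=\sum_{i=0}^m\frac1{r_i}>2, \]
and let $0<\epsilon<1$. Then there is a tuple $(X_0,\ldots,X_m)\in\U(\vec r\,)$ of symmetric sequence spaces, with
\[ \ell^{sr_i-\epsilon}\subset X_i\subset\ell^{sr_i+\epsilon},\qquad X:=X_1\cdots X_m=X_0', \]
which has the following property. For every large integer $N$ there are functions $f_i:\re\to X_i$, $1\le i\le m$, constant on the dyadic intervals of length $2^{-N}$, such that $\|f_i(y)\|_{X_i}\le\chi_{[-C,C]}(y)$ and
\begin{equation}\label{eq:lower}
\|H(\vec f\,)(x)\|_X\ge N^{1-\epsilon},\qquad \|\M(\vec f\,)(x)\|_X\ge N^{1-\epsilon}
\end{equation}
for all $x$ in a subset of $[0,1]$ of measure $\frac13$. The constant $C$ does not depend on $N$.

In particular, neither $H$ nor $\M$ is bounded from $\prod_{i=1}^mL^{p_i}(\re;X_i)$ to $L^{p,\infty}(\re;X)$ for any exponents $0<p_1,\ldots,p_m,p\le\infty$.
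\end{theorem}

\begin{remark}
At the points used in \eqref{eq:lower}, only $N+O(1)$ dyadic scales contribute to $H$, so the triangle inequality gives the upper bound $CN$. Thus there is almost no cancellation between scales.
\end{remark}

The proof starts from the fact that two terms of an arithmetic progression determine it. On the set of integer progressions $(x,t)$ with $0<t\lesssim2^N$, consider the norm obtained by taking a supremum over each fiber $\{x+a_it=z\}$ and then an $\ell^\rho$ norm in $z$. Two such norms, with different $i$, control the $\ell^\rho$ norm of a product. Moreover, the product of the indicators of the fibers detects the sign of $t$, which destroys the cancellation of $1/t$. These norms are far from UMD, however, and replacing the supremum by an $\ell^q$ norm costs a factor exponential in $N$.

We therefore reduce the progressions modulo primes of size polynomial in $N$. This is the fingerprinting device of randomized algorithms; see \cite{KR}. It lowers the cost to a small power of $N$, but it makes the fibers overlap. The main point, Lemma~\ref{lemma:W}, is that one can keep the fibers as unit vectors, up to this cost, and still get uniform UMD bounds. We then symmetrize the spaces by a lacunary interpolation construction of the kind introduced by Davis \cite{Da}, and complete them to a tuple whose product is exactly $\ell^1$.

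\subsection*{Applications}
Theorems~\ref{thm:known} and \ref{thm:main} together give a characterization.

\begin{theorem}\label{thm:sharp}
Given $1\le r_0,r_1,r_2\le2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\frac1{r_0}+\frac1{r_1}+\frac1{r_2}\le2$;
\item[(ii)] \eqref{eq:bh} holds for every triple in $\U(\vec r\,)$ and all $r_i<p_i<\infty$ with $\sum_i\frac1{p_i}=1$;
\item[(iii)] for every triple of symmetric sequence spaces in $\U(\vec r\,)$, \eqref{eq:bh} holds for some exponents $p_i\in(1,\infty)$.
\end{enumerate}
\end{theorem}

The case $r_0=r_1=r_2=1$ settles the question with which we began.

\begin{cor}\label{cor:umd}
For every $0<\epsilon<1$ there are symmetric sequence spaces $\ell^{3-\epsilon}\subset X_1,X_2\subset\ell^{3+\epsilon}$ such that $X_1$, $X_2$ and $X_1X_2$ are UMD spaces, but \eqref{eq:ext} fails for all exponents, both for $BH$ and for the bilinear maximal operator.
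\end{cor}

There is also a scalar consequence: $BH$ cannot be dominated by an average of products of the usual operators of one function.

\begin{cor}\label{cor:dom}
Let $(\Omega,\nu)$ be a probability space. For $\omega\in\Omega$ and $i=0,1,2$, let $T_i^\omega$ be operators on scalar functions, depending measurably on $\omega$. Suppose that for every UMD sequence space $Y$ their coordinatewise extensions are bounded on $L^3(\re;Y)$, uniformly in $\omega$. Then there is no constant $C$ such that
\begin{equation}\label{eq:dom}
\Big|\int_\re BH(f_1,f_2)f_0\,dx\Big|\le C\int_\Omega\int_\re\prod_{i=0}^2|T_i^\omega f_i|\,dx\,d\nu(\omega)
\end{equation}
for all step functions $f_0,f_1,f_2$.
\end{cor}

For instance, the $T_i^\omega$ may be compositions of a bounded number of translations, modulations, Hilbert transforms, Hardy--Littlewood maximal operators and Carleson operators.

\begin{remark}
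The threshold in Theorem~\ref{thm:main} also matches the recent results on the trilinear Hilbert transform with slopes $1,2,3$. Building on \cite{OA}, Hu \cite{Hu} obtained sparse bounds for it with all four exponents arbitrarily close to $2$. With these bounds, the proof of Theorem~\ref{thm:sharp} shows that for $1\le r_i\le2$ this operator extends to all of $\U(\vec r\,)$ exactly when $\vec r=(2,2,2,2)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} allows some of the $r_i$ to exceed $2$, but we do not prove a matching positive result in that range. Also, our spaces are not iterated Lebesgue spaces, and we make no claim that the restrictions on exponents in \cite{BM,CM} are needed for those.
\end{remark}

Our last result is an independent and more elementary one about weights. In the linear theory the Hilbert transform and the maximal operator are bounded for the same weights, and the norm of either controls that of the other. This too has no bilinear analogue.

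\begin{theorem}\label{thm:weights}
There is a constant $C$ such that for every $N$ there exist weights $w_1,w_2$ and $w=w_1w_2$ with the following property. As operators from $L^3(w_1^3)\times L^3(w_2^3)$ to $L^{3/2}(w^{3/2})$, the bilinear maximal operator has norm at most $C$, while $BH$ has norm at least $N^{1/3}/C$.
\end{theorem}

Section~\ref{sec:prelim} collects the facts about UMD spaces and function spaces that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and its applications in Section~\ref{sec:appl}. Section~\ref{sec:weights} contains the proof of Theorem~\ref{thm:weights}.

Constants $C$ and $c$ may depend on $m$, the $a_i$, $\vec r$ and $\epsilon$, but never on $N$. On a countable set, $\|\cdot\|_p$ is the $\ell^p$ norm and $|\cdot|$ denotes cardinality.

\section{Preliminaries}\label{sec:prelim}

Our reference for UMD spaces is \cite[Chapter 4]{HNVW}. Given a Banach space $E$ and $1<p<\infty$, let $\beta_p(E)$ be the supremum of the norms on $L^p(\Omega;E)$ of all martingale transforms by signs on finite probability spaces $\Omega$. We write $\beta=\beta_2$, and $E$ is UMD if $\beta(E)<\infty$. We have $\beta(E^*)=\beta(E)$, and by \cite[Theorem 4.2.3]{HNVW},
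\begin{equation}\label{eq:beta}
\beta_p(E)\le C\Big(\frac pq+\frac{p'}{q'}\Big)\beta_q(E),\qquad 1<p,q<\infty,
\end{equation}
with an absolute constant $C$. By Fubini's theorem, the constant $\beta_p$ of an $\ell^p$ sum is the supremum of the constants of the summands. The UMD property passes to closed subspaces and to quotients. Hence it passes to finite sums and intersections of function spaces.

\begin{lemma}\label{lemma:linf}
For $n\ge8$ we have $\beta(\ell^\infty_n(E))\le C(\log n)\beta(E)$.
\end{lemma}

\begin{proof}
Let $p=\log n\ge2$. The norms of $\ell^\infty_n(E)$ and $\ell^p_n(E)$ agree up to a factor $e$. By \eqref{eq:beta}, $\beta(\ell^p_n(E))\le C\beta_p(\ell^p_n(E))=C\beta_p(E)\le Cp\,\beta(E)$.
\end{proof}

A UMD function space $X$ is reflexive. It therefore has the Fatou property, and its dual is the K\"othe dual $X'$. The next result is from \cite{RdF}; part (a) goes back to \cite{Bo84}.

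\begin{lemma}\label{lemma:rdf}
Let $X$ be a UMD Banach function space.
\begin{enumerate}
\item[(a)] The Hardy--Littlewood maximal operator $M$, acting coordinatewise, is bounded on $L^p(\re;X)$ for $1<p<\infty$.
\item[(b)] There is $r_*>1$ such that $X^r$ is a UMD Banach function space for $0<r<r_*$, after renorming if $r>1$.
\item[(c)] If $E$ is a UMD space, then so is $X(E)$.
\end{enumerate}
\end{lemma}

We also need the factorization theorem of Lozanovski\u{\i} \cite{Lo}.

\begin{lemma}\label{lemma:loz}
Let $X$ be a Banach sequence space, and let $u\ge0$ satisfy $\|u\|_1\le1$. Then $u=yy'$, where $y,y'\ge0$, $\|y\|_X\le2$ and $\|y'\|_{X'}\le2$.
\end{lemma}

Our last lemma is the identity $(\ell^{\rho_0},\ell^{\rho_1})_{1/2,\rho}=\ell^\rho$, written in terms of the discrete $J$-method; see \cite[Lemma 3.2.3 and Theorems 3.3.1, 5.2.1]{BL}.

\begin{lemma}\label{lemma:J}
Let $1\le\rho_0<\rho_1<\infty$ and $\frac2\rho=\frac1{\rho_0}+\frac1{\rho_1}$. If $\lambda_{j+1}\ge2\lambda_j>0$, then
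\[ \Big\|\sum_jg_j\Big\|_\rho^\rho\le C\sum_j\max\big\{\lambda_j^{-1}\|g_j\|_{\rho_0},\,\lambda_j\|g_j\|_{\rho_1}\big\}^\rho, \]
where $C$ depends only on $\rho_0$ and $\rho_1$.
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

We divide the proof of Theorem~\ref{thm:main} into five steps. Set
\[ a_0=0,\qquad A=\max_i|a_i|,\qquad B=4A+2,\qquad s_i=\frac1{r_i},\qquad \rho=\frac s2,\qquad \delta=\frac{\epsilon}{2s}. \]
Since $s>2$, we can fix $\sigma$ with $1<\sigma<\rho$. Given a large integer $N$, define
\begin{equation}\label{eq:KD}
K=\big\lceil N^{3/(\frac1\sigma-\frac1\rho)}\big\rceil,\qquad D=\big\lceil(NK)^{s+2}\big\rceil.
\end{equation}
Both numbers are bounded by fixed powers of $N$. Let $\ZZ$ be the set of integers $z$ with $|z|\le(1+AB)2^N$; then $|\ZZ|>K$. Let $\PP$ be a set of $D$ primes in the interval $(2A,D^2]$. We will repeatedly use that a non-zero integer of size at most $C2^N$ has at most $CN$ prime divisors.

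\subsection*{Step I: Progressions modulo primes}
For $P\in\PP$, let $J_P$ be the set of all tuples
\[ (P,k,b,\zeta,\xi,\tau),\qquad 0\le k<N,\quad B\le b<2B,\quad \zeta,\xi,\tau\in\Z/P\Z, \]
where $k$ and $b$ are integers. We call $k$ the \emph{scale} of the tuple. Let $J=\bigcup_PJ_P$. Since $|J|\le BND^7$, we can fix $2\le q<\infty$, independent of $N$, so that
\begin{equation}\label{eq:q}
|J|^{1/q}\le N^\delta.
\end{equation}

For $0\le i\le m$, an \emph{$i$-cell} is a subset of $J$ obtained by fixing $P,k,b,\zeta$ and $\xi+a_i\tau$. The $i$-cells partition $J$. If $i\ne l$, then $a_i-a_l$ is invertible modulo each $P$, so an $i$-cell and an $l$-cell have at most one point in common.

For $z\in\ZZ$, let $S_i(z)$ be the set of tuples in $J$ such that, modulo $P$,
\[ \xi+a_i\tau\equiv z\qquad\text{and}\qquad \zeta+a_ib\equiv\lfloor2^{-k}z\rfloor+e\quad\text{for some integer } |e|\le A. \]

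\begin{lemma}\label{lemma:sets}
These sets have the following properties.
\begin{enumerate}
\item[(a)] Each set $S_i(z)\cap J_P$ is a union of at most $CN$ $i$-cells. If $P$ does not divide $z-z'$, it is disjoint from $S_i(z')$.
\item[(b)] If $i\ne l$, then $|S_i(z)\cap S_l(z')|\le CD$. If moreover $\frac{z-z'}{a_i-a_l}\le0$, then $|S_i(z)\cap S_l(z')|\le CN^2$.
\item[(c)] Let $n,t,k$ be integers with $0\le n<2^N$, $0\le k<N$ and $B2^k\le t<B2^{k+1}$. Then $\bigcap_{i=0}^mS_i(n+a_it)$ contains at least $D$ points of scale $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition.

To prove (b), note that for fixed $(P,k,b)$ the intersection has at most $2A+1$ points, since $\xi$ and $\tau$ are determined. If it has any, then $P$ divides
\[ d=\lfloor2^{-k}z\rfloor-\lfloor2^{-k}z'\rfloor-(a_i-a_l)b+e \]
for some integer $|e|\le2A$. There are at most $CN$ choices of $(k,b,e)$, and each one with $d\ne0$ allows at most $CN$ primes. These choices contribute at most $CN^2$ points. If $d=0$, then $|2^{-k}(z-z')-(a_i-a_l)b|\le2A+1=B/2$, and so
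\[ \frac B2\,2^k\le\frac{z-z'}{a_i-a_l}\le\frac{5B}2\,2^k. \]
This holds for at most three values of $k$, and for none if the middle term is not positive. These values contribute at most $CD$ points. Since $N^2\le D$, we get (b).

To prove (c), given $P\in\PP$ take $b=\lfloor2^{-k}t\rfloor$, $\zeta\equiv\lfloor2^{-k}n\rfloor$, $\xi\equiv n$ and $\tau\equiv t$. The number $2^{-k}(n+a_it)-\lfloor2^{-k}n\rfloor-a_ib$ lies in $(-A,A+1)$, so its integer part lies in $[-A,A]$. Hence this tuple belongs to every $S_i(n+a_it)$.
\end{proof}

\subsection*{Step II: Uniformly UMD norms}
For a function $f$ on $J$ define
\[ [f]_{i,P}=\Big(\sum_Q\|f\chi_Q\|_q^\rho\Big)^{1/\rho},\qquad \|f\|_{Z_i}=\Big(\frac1D\sum_{P\in\PP}[f]_{i,P}^s\Big)^{1/s}, \]
where $Q$ runs over the $i$-cells in $J_P$. The space $Z_i$ is isometric to a subspace of $\ell^s(\ell^\rho(\ell^q))$, so $\beta(Z_i)\le C$. For $i\ne l$, an $i$-cell and an $l$-cell share at most one point, and therefore
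\begin{equation}\label{eq:cells}
\sum_{J_P}|fg|^\rho\le[f]_{i,P}^\rho\,[g]_{l,P}^\rho.
\end{equation}
Since $s=2\rho$, the Cauchy--Schwarz inequality in $P$ gives
\begin{equation}\label{eq:ZZ}
\frac1D\sum_J|fg|^\rho\le\|f\|_{Z_i}^\rho\|g\|_{Z_l}^\rho.
\end{equation}

An \emph{$i$-molecule} is a sum $f=\sum_{z\in F}u_z$, where $F\subset\ZZ$, $|F|=K$, and each $u_z$ is supported in $S_i(z)$. Its coefficients are $c_z=\|u_z\|_q$, and it is \emph{normalized} if $\|c\|_\sigma\le1$. We say that $P\in\PP$ is \emph{bad} for $F$ if it divides the difference of two distinct elements of $F$. At most $CNK^2$ primes are bad.

By Lemma~\ref{lemma:sets}(a), $[u_z]_{i,P}\le CNc_z$, so $[f]_{i,P}\le CNK\|c\|_\rho$ for every $P$. By \eqref{eq:KD}, $NK^2(NK)^s\le D$. Hence, for any set $\mathcal B\subset\PP$ of at most $CNK^2$ primes,
\begin{equation}\label{eq:bad}
\frac1D\sum_{P\in\mathcal B}[f]_{i,P}^s\le C\|c\|_\rho^s.
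\end{equation}
If $P$ is not bad, then different $u_z$ live on different cells of $J_P$, and so $[f]_{i,P}\le CN\|c\|_\rho$. Together with \eqref{eq:bad} this shows that every $i$-molecule satisfies
\begin{equation}\label{eq:mol}
\|f\|_{Z_i}\le CN\|c\|_\rho.
\end{equation}

Let $W_i^N$ be the space of functions on $J$ whose unit ball is the convex hull of the normalized $i$-molecules and the set $\{f:\|f\|_{Z_i}\le1/N\}$. With respect to the pairing $\langle f,g\rangle=\sum_Jfg$, its dual norm is
\begin{equation}\label{eq:dual}
\|g\|_*=\max\bigg\{\frac1N\|g\|_{Z_i'},\ \max_{|F|=K}\Big(\sum_{z\in F}\|g\chi_{S_i(z)}\|_{q'}^{\sigma'}\Big)^{1/\sigma'}\bigg\}.
\end{equation}
This is a lattice norm, so $W_i^N$ is a Banach function space.

\begin{lemma}\label{lemma:W}
For $0\le i\le m$ we have:
\begin{enumerate}
\item[(a)] $\|\chi_{S_i(z)}\|_{W_i^N}\le N^\delta$ for all $z\in\ZZ$;
\item[(b)] $D^{-1}\sum_J|fg|^\rho\le C\|f\|_{W_i^N}^\rho\|g\|_{W_l^N}^\rho$ for all $l\ne i$;
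\item[(c)] $\beta(W_i^N)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:q}, since $\chi_{S_i(z)}$ is a molecule with one non-zero term.

By convexity it suffices to prove (b) when $f$ and $g$ are among the generators of the two unit balls. By \eqref{eq:mol} and the inequality $\|c\|_\rho\le\|c\|_\sigma$, we have $\|f\|_{Z_i},\|g\|_{Z_l}\le CN$. If one of these norms is at most $1/N$, then (b) follows from \eqref{eq:ZZ}.

Otherwise $f=\sum_{z\in F}u_z$ and $g=\sum_{z'\in F'}u'_{z'}$ are normalized molecules, with coefficients $c$ and $c'$. The primes that are bad for $F$ or $F'$ contribute at most $C$, by \eqref{eq:cells}, the Cauchy--Schwarz inequality and \eqref{eq:bad}. If $P$ is any other prime, then at each point of $J_P$ at most one $u_z$ and at most one $u'_{z'}$ are non-zero. Since $|u_z|\le c_z$ and $|u'_{z'}|\le c'_{z'}$, these primes contribute at most
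\[ \frac1D\sum_{z\in F}\sum_{z'\in F'}(c_zc'_{z'})^\rho\,|S_i(z)\cap S_l(z')|\le C\|c\|_\rho^\rho\|c'\|_\rho^\rho\le C, \]
by Lemma~\ref{lemma:sets}(b).

To prove (c) we work with the dual norm \eqref{eq:dual}. Given a function $g$ on $J$, define the $\ell^{q'}$-valued sequence $Rg=(g\chi_{S_i(z)})_{z\in\ZZ}$. Let $F$ index $K$ entries of largest norm. Write $Rg=G_1+G_2$, where $G_1$ is the restriction of $Rg$ to $F$. By \eqref{eq:dual},
\begin{equation}\label{eq:G1}
\|G_1\|_{\ell^{\sigma'}(\ell^{q'})}\le\|g\|_*.
\end{equation}
For $z\in F$, choose $u_z$ supported in $S_i(z)$ with $\|u_z\|_q\le1$ and $\langle u_z,g\rangle=\|g\chi_{S_i(z)}\|_{q'}$. By the choice of $F$ and \eqref{eq:mol},
\[ K\|G_2\|_{\ell^\infty(\ell^{q'})}\le\Big\langle\sum_{z\in F}u_z,\,g\Big\rangle\le CNK^{1/\rho}\|g\|_{Z_i'}\le CN^2K^{1/\rho}\|g\|_*. \]
Our choice of $K$ in \eqref{eq:KD} now gives
\begin{equation}\label{eq:G2}
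K^{1/\sigma'}\|G_2\|_{\ell^\infty(\ell^{q'})}\le CN^2K^{\frac1\rho-\frac1\sigma}\|g\|_*\le\frac CN\|g\|_*.
\end{equation}

Now let $g$ depend on a point of a finite probability space $\Omega$, and make this decomposition at each point. Let $\T$ be a martingale transform on $\Omega$. Since $R$ is linear, $R\T g=\T G_1+\T G_2$. Hence, pointwise on $\Omega$,
\[ \|\T g\|_*\le\frac1N\|\T g\|_{Z_i'}+\|\T G_1\|_{\ell^{\sigma'}(\ell^{q'})}+K^{1/\sigma'}\|\T G_2\|_{\ell^\infty(\ell^{q'})}. \]
The first two spaces on the right have UMD constant at most $C$. By Lemma~\ref{lemma:linf}, the third has UMD constant at most $C\log|\ZZ|\le CN$, and this loss is cancelled by the factor $1/N$ in \eqref{eq:G2}. If we take $L^2(\Omega)$ norms and use \eqref{eq:dual}, \eqref{eq:G1} and \eqref{eq:G2}, we get $\mathbb E\|\T g\|_*^2\le C\,\mathbb E\|g\|_*^2$. This proves (c).
\end{proof}

We now put all values of $N$ together, writing $J^N$ and $D_N$ for $J$ and $D$. Identify the disjoint union of the sets $J^N$, $N$ large, with $\N$, and let
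\[ \|f\|_{W_i}=\Big(\sum_ND_N\|f\chi_{J^N}\|_{W_i^N}^s\Big)^{1/s}. \]
By Lemma~\ref{lemma:W}(c), each $W_i$ is a UMD sequence space. By parts (a) and (b) and the Cauchy--Schwarz inequality in $N$,
\begin{equation}\label{eq:Wprop}
\|D_N^{-1/s}\chi_{S_i(z)}\|_{W_i}\le N^\delta,\qquad \|fg\|_\rho\le C\|f\|_{W_i}\|g\|_{W_l}\quad(i\ne l).
\end{equation}

\subsection*{Step III: Symmetric spaces}
Define $\alpha$ and $\gamma$ by $\frac1\alpha=\frac1s+\eta$ and $\frac1\gamma=\frac1s-\eta$. Here $\eta>0$ is so small that $2<\alpha<s<\gamma<\infty$ and $(\gamma-\alpha)r_i<\epsilon$ for all $i$. Note that $\frac1\alpha+\frac1\gamma=\frac1\rho$. Fix constants $\kappa_j$ such that $|f(j)|\le\kappa_j\|f\|_{W_i}$ for all $f$ and $i$. Choose positive integers $n_j$ growing so fast that
\begin{equation}\label{eq:nj}
n_{j+1}^{2\eta}\ge2n_j^{2\eta},\qquad \sum_j\kappa_jn_j^{-\eta}<\infty,\qquad \sum_{j<j'}\kappa_j\kappa_{j'}\Big(\frac{n_j}{n_{j'}}\Big)^\eta<\infty.
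\end{equation}
For a sequence $h$, let $\|h\|_{(j)}=\max\{n_j^{-\eta}\|h\|_\alpha,\ n_j^\eta\|h\|_\gamma\}$, and define
\[ \|h\|_{V_i}=\inf\Big\{\big\|\big(\|h_j\|_{(j)}\big)_j\big\|_{W_i}:h=\sum_jh_j\Big\}. \]
By the second condition in \eqref{eq:nj}, the series converges absolutely in $\ell^\gamma$ whenever the norm in braces is finite, and $\|h\|_\gamma\le C\|h\|_{V_i}$. Thus $V_i$ is a quotient of a closed subspace of $W_i(\ell^\alpha\oplus\ell^\gamma)$, and it is UMD by Lemma~\ref{lemma:rdf}(c). It is clear from the definition that $V_i$ is a symmetric sequence space and that $\ell^\alpha\subset V_i\subset\ell^\gamma$.

We claim that
\begin{equation}\label{eq:pair}
\|hh'\|_\rho\le C\|h\|_{V_i}\|h'\|_{V_l},\qquad i\ne l.
\end{equation}
Let $h=\sum h_j$ and $h'=\sum h_j'$, where the sequences $c_j=\|h_j\|_{(j)}$ and $c_j'=\|h'_j\|_{(j)}$ lie in the unit balls of $W_i$ and $W_l$. If $j<j'$, then
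\[ \|h_jh'_{j'}\|_\rho\le\|h_j\|_\alpha\|h'_{j'}\|_\gamma\le\kappa_j\kappa_{j'}(n_j/n_{j'})^\eta. \]
The case $j>j'$ is symmetric, so these terms are summable by \eqref{eq:nj}. For the diagonal terms we have
\[ \|h_jh_j'\|_{\alpha/2}\le n_j^{2\eta}c_jc_j',\qquad \|h_jh_j'\|_{\gamma/2}\le n_j^{-2\eta}c_jc_j'. \]
Lemma~\ref{lemma:J} and \eqref{eq:Wprop} give $\|\sum_jh_jh_j'\|_\rho\le C\|cc'\|_\rho\le C$. This proves \eqref{eq:pair}.

Fix disjoint sets $I_j\subset\N$ with $|I_j|=n_j$. For each $N$ and $z\in\ZZ$ let
\[ \psi_i(z)=\sum_{j\in S_i(z)}(D_Nn_j)^{-1/s}\chi_{I_j}. \]
Since $\|n_j^{-1/s}\chi_{I_j}\|_{(j)}=1$, it follows from \eqref{eq:Wprop} that
\begin{equation}\label{eq:psi}
\|\psi_i(z)\|_{V_i}\le N^\delta.
\end{equation}

\subsection*{Step IV: The H\"older tuple}
For each $l$ we have $s_l\le1<s-s_l$. By Lemma~\ref{lemma:rdf}(b), the spaces
\[ G_l=\big((V_l^{s_l})'\big)^{1/(s-s_l)},\qquad G=\ell^s\cap\bigcap_{l=0}^mG_l,\qquad X_i=(V_i+G)^{s_i} \]
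are therefore symmetric UMD sequence spaces, and so is $X_i^{r_i}=V_i+G$. Since $\ell^\alpha\subset V_i+G\subset\ell^\gamma$, we have $\ell^{sr_i-\epsilon}\subset X_i\subset\ell^{sr_i+\epsilon}$.

We first show that $X_0\cdots X_m\subset\ell^1$. If $\|f_i\|_{X_i}\le1$ for each $i$, then $|f_i|\le(v_i+g)^{s_i}$ for some $v_i,g\ge0$ with $\|v_i\|_{V_i}\le2$ and $\|g\|_G\le C$. We claim that, pointwise,
\begin{equation}\label{eq:pointwise}
2^{-s}\prod_{i=0}^m(v_i+g)^{s_i}\le g^s+\sum_lv_l^{s_l}g^{s-s_l}+\sum_{i\ne l}(v_iv_l)^\rho.
\end{equation}
At a given point let $v_l$ be the largest of the $v_i$, and let $h$ be the largest of $g$ and the remaining $v_i$. The left-hand side is at most $\max\{v_l,h\}^{s_l}h^{s-s_l}$. If $h=g$, this is one of the terms on the right. If $h=v_i$ with $i\ne l$, it equals $v_l^{s_l}v_i^{s-s_l}$, which is at most $(v_lv_i)^\rho$ because $v_i\le v_l$ and $s_l\le\rho$. This proves \eqref{eq:pointwise}. Each term on its right-hand side has $\ell^1$ norm at most $C$, by the definition of $G$ and by \eqref{eq:pair}.

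For the reverse inclusion, let $u\ge0$ and $\|u\|_1\le1$. By Lemma~\ref{lemma:loz} applied to $V_l^{s_l}$, for each $l$ we can write $u=v_l^{s_l}g_l^{s-s_l}$ with $\|v_l\|_{V_l},\|g_l\|_{G_l}\le C$. Let $g=\min\{u^{1/s},g_0,\ldots,g_m\}$, so that $\|g\|_G\le C$. Then
\[ u\le\prod_{i=0}^m(v_i+g)^{s_i}. \]
Indeed, where $g=u^{1/s}$ the product is at least $g^s=u$, and where $g=g_l$ it is at least $v_l^{s_l}g^{s-s_l}=u$. Hence $X_0\cdots X_m=\ell^1$, and the tuple belongs to $\U(\vec r\,)$.

It remains to identify $X=X_1\cdots X_m$. We have shown that $X\subset X_0'$. The converse is a cancellation law for products of function spaces (compare \cite{Sc}); we include the argument. Let $h\ge0$ be finitely supported with $\|h\|_{X_0'}\le1$. Choose $\phi_0\ge0$ in the unit ball of $X_0$, positive on the support of $h$. By what we just proved, we can factor inductively
\[ \phi_{n-1}h=\phi_n\prod_{i=1}^mf_{i,n},\qquad \|\phi_n\|_{X_0}\le1,\quad\|f_{i,n}\|_{X_i}\le C, \]
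with non-negative factors. On the support of $h$ we then have
\[ h=(\phi_n/\phi_0)^{1/n}\prod_{i=1}^m(f_{i,1}\cdots f_{i,n})^{1/n}. \]
Since $X_0\subset\ell^\infty$, the first factor is at most $2$ when $n$ is large. Each geometric mean is bounded by the arithmetic mean, so $\|h\|_X\le C$. For general $h$, factor its truncations, pass to a subsequence along which the factors converge coordinatewise, and use the Fatou property. Thus $X=X_0'$.

\subsection*{Step V: The lower bounds}
Fix $N$. For $0\le i\le m$ define
\[ F_i(y)=\psi_i(\lfloor y\rfloor)^{s_i}\quad\text{if }\lfloor y\rfloor\in\ZZ, \]
and $F_i(y)=0$ otherwise. By \eqref{eq:psi}, $\|F_i(y)\|_{X_i}\le N^{\delta s_i}$. Since $\sum_is_i=s$, each block $I_j$ on which all the factors are non-zero contributes $1/D$ to the sum
\[ \Theta(x,t):=\sum_{\N}\prod_{i=0}^mF_i(x+a_it)=\frac1D\,\Big|\bigcap_{i=0}^mS_i(\lfloor x+a_it\rfloor)\Big|. \]
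Here $S_i(z)$ is understood to be empty if $z\notin\ZZ$.

Let $x\in[n+\frac13,n+\frac23]$, where $n$ is an integer and $0\le n<2^N$. If $t_0\in\Z$ and $|t-t_0|<\frac1{3A}$, then
\begin{equation}\label{eq:floor}
\lfloor x+a_it\rfloor=n+a_it_0,\qquad 0\le i\le m.
\end{equation}
Taking $t_0=0$, we see that the principal value exists and that
\[ \langle H(F_1,\ldots,F_m)(x),F_0(x)\rangle=\int_{\frac1{3A}\le|t|\le C2^N}\Theta(x,t)\,\frac{dt}t. \]
If $t<0$, then $(\lfloor x+a_1t\rfloor-\lfloor x\rfloor)/a_1\le0$, so $\Theta(x,t)\le CN^2/D$ by Lemma~\ref{lemma:sets}(b). The negative values of $t$ thus contribute at most $CN^3/D\le C$ in absolute value. For $t>0$ the integrand is non-negative. By \eqref{eq:floor} and Lemma~\ref{lemma:sets}(c), $\Theta(x,t)\ge1$ on $[t_0,t_0+\frac1{3A})$ for every integer $t_0\in[B,B2^N)$. Therefore, for large $N$,
\begin{equation}\label{eq:Hlow}
\langle H(F_1,\ldots,F_m)(x),F_0(x)\rangle\ge\frac1{3A}\sum_{t_0=B}^{B2^N-1}\frac1{t_0+1}-C\ge cN.
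\end{equation}

To estimate $\M$, take the radius $R=B2^{k+1}$ in all coordinates belonging to blocks $I_j$ with $j\in J^N$ of scale $k$. By \eqref{eq:floor} and Lemma~\ref{lemma:sets}(c), these coordinates contribute at least $\frac1{2R}\cdot\frac{B2^k}{3A}=\frac1{12A}$ to the pairing with $F_0(x)$. Summing over $k$, we get
\begin{equation}\label{eq:Mlow}
\langle\M(F_1,\ldots,F_m)(x),F_0(x)\rangle\ge\frac N{12A}.
\end{equation}

Finally, let $f_i(y)=N^{-\delta s_i}F_i(2^Ny)$ for $0\le i\le m$. Then $\|f_i(y)\|_{X_i}\le\chi_{[-C,C]}(y)$. Let $\mathcal E$ be the union of the middle thirds of the dyadic subintervals of $[0,1]$ of length $2^{-N}$. Both operators commute with dilations, and $X=X_0'$. Hence, by \eqref{eq:Hlow} and \eqref{eq:Mlow}, the two norms in \eqref{eq:lower} are at least $cN^{1-\delta s}=cN^{1-\epsilon/2}$ on $\mathcal E$. This exceeds $N^{1-\epsilon}$ for large $N$, and Theorem~\ref{thm:main} is proved. \qed

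\section{Proofs of the applications}\label{sec:appl}

\subsection*{Proof of Theorems~\ref{thm:known} and \ref{thm:sharp}}
We include the short proof of Theorem~\ref{thm:known}, following \cite{CDO,LN2}, so that the case of equality is covered explicitly. Let $M_tf=M(|f|^t)^{1/t}$. Suppose that $1<t_i<\infty$ and $\sum_i1/\min\{t_i,2\}<2$. Then the sparse bound in \cite[Theorem 2]{CDO} implies that, for scalar $f_i\in C_c^\infty(\re)$,
\begin{equation}\label{eq:sparse}
\Big|\int_\re BH(f_1,f_2)f_0\,dx\Big|\le C\int_\re\prod_{i=0}^2M_{t_i}f_i\,dx.
\end{equation}
By Lemma~\ref{lemma:rdf}(b) we can choose $r_i<t_i<p_i$ so that each $X_i^{t_i}$ is UMD. The condition on the $t_i$ then holds: if every $r_i=2$ the sum is $\frac32$, and otherwise it is strictly less than $\sum_i\frac1{r_i}$. By Lemma~\ref{lemma:rdf}(a), $M$ is bounded on $L^{p_i/t_i}(\re;X_i^{t_i})$; that is, $M_{t_i}$ is bounded on $L^{p_i}(\re;X_i)$.

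For $f_i\in C_c^\infty(\re)\otimes X_i$, apply \eqref{eq:sparse} at each point of the underlying measure space and integrate. Since $X_0X_1X_2=L^1$, H\"older's inequality gives
\[ \Big|\int_\re\langle BH(f_1,f_2),f_0\rangle\,dx\Big|\le C\prod_{i=0}^2\|M_{t_i}f_i\|_{L^{p_i}(\re;X_i)}\le C\prod_{i=0}^2\|f_i\|_{L^{p_i}(\re;X_i)}, \]
where now $C$ depends on the spaces and the exponents. Duality and density yield \eqref{eq:bh}.

This also shows that (i) implies (ii) in Theorem~\ref{thm:sharp}. To see that (ii) implies (iii), take $p_i=3$. If (i) fails, then Theorem~\ref{thm:main} with $m=2$ and $(a_1,a_2)=(-1,1)$ shows that (iii) fails. \qed

\subsection*{Proof of Corollaries~\ref{cor:umd} and \ref{cor:dom}}
Corollary~\ref{cor:umd} is Theorem~\ref{thm:main} with $(a_1,a_2)=(-1,1)$ and $\vec r=(1,1,1)$, so that $s=3$.

For Corollary~\ref{cor:dom}, take the same spaces and the functions $f_0\chi_{\mathcal E}$, $f_1$, $f_2$ from Step V. They have finitely many non-zero coordinates, each of which is a step function. If \eqref{eq:dom} held, we could apply it in each coordinate and sum. By \eqref{eq:Hlow} and H\"older's inequality this would give
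\[ cN^{1-\epsilon}\le C\sup_\omega\,\|T_0^\omega(f_0\chi_{\mathcal E})\|_{L^3(\re;X_0)}\prod_{i=1}^2\|T_i^\omega f_i\|_{L^3(\re;X_i)}. \]
The right-hand side is bounded independently of $N$, a contradiction. \qed

\section{A weighted counterexample}\label{sec:weights}

In this section $\M$ is the bilinear maximal operator and all functions are scalar and non-negative. Since $\M(f,g)\le M_2f\,M_2g$, this operator maps $L^3\times L^3$ into $L^{3/2}$. We first check that a single mild singularity in the weight does no harm.

\begin{lemma}\label{lemma:one}
Suppose that $u(x)/u(y)\le\max\{|x|/|y|,|y|/|x|\}^{1/2}$ for all $x,y\ne0$. Then $\|u\,\M(F/u,G)\|_{3/2}\le C\|F\|_3\|G\|_3$.
\end{lemma}

\begin{proof}
Let $A_i=\{2^i\le|x|<2^{i+1}\}$ and $A_i^*=\bigcup_{|j-i|\le3}A_j$. Write $F_j=F\chi_{A_j}$ and $G_j=G\chi_{A_j^*}$. For $x\in A_i$, the part of $F$ on $A_i^*$ contributes at most $C\M(F,G)(x)$.

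Now let $|j-i|>3$ and $n=\max\{i,j\}$. If $x-t\in A_j$, then $|t|\approx2^n$ and $x+t\in A_n^*$. So $F_j$ contributes at most $C2^{|i-j|/2}2^{-n}(F_j*G_n)(2x)$. When $j<i$ we use $\|F_j*G_n\|_{3/2}\le\|F_j\|_1\|G_n\|_{3/2}$, and when $j>i$ we use $\|F_j*G_n\|_\infty\le\|F_j\|_{3/2}\|G_n\|_3$. In both cases, by H\"older's inequality, the contribution has $L^{3/2}(A_i)$ norm at most $C2^{-|i-j|/6}\|F_j\|_3\|G_n\|_3$. For fixed $j-i$ we sum over $i$ with H\"older's inequality, and then we sum the geometric series.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:weights}}
Fix $N$, and let $\theta>0$ be small. We write $o(1)$ for quantities that tend to $0$ with $\theta$ when $N$ is fixed, and $C_N$ for constants that depend on $N$ but not on $\theta$. For $0\le k\le N$ let
\[ v_k(x)=\max\big\{1,\ 2^k\theta^{-1/3}(1+|x|/\theta)^{-1/2}\big\},\qquad \phi_k=v_k\chi_{\{v_k>1\}}. \]
Then $\phi_k$ is supported in $\{|x|\le4^k\theta^{1/3}\}$, $\|\phi_k\|_3\le C2^k$, and $\|\phi_k\|_{3/2}=o(1)$. Define
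\[ w_1(x)=v_0(x)\prod_{k=1}^Nv_k(x+4^k)^{-1},\qquad w_2(x)=\prod_{k=1}^Nv_k(x-4^k)^{-1}. \]
Throughout we write $f=F/w_1$ and $g=G/w_2$.

For the lower bound, let $G=\theta^{-1/3}\sum_{k=1}^N\chi_{[4^k-\theta,4^k+\theta]}$ and $F(x)=G(-x)$. If $|x|\le\theta/2$, then only positive values of $t$ contribute to $BH(f,g)(x)$, and
\[ w(x)\,BH(f,g)(x)\ge c\,\theta^{-1/3}\sum_{k=1}^N4^{-k}\theta\,(2^k\theta^{-2/3})^2=cN\theta^{-2/3}. \]
Thus $\|w\,BH(f,g)\|_{3/2}\ge cN$, while $\|F\|_3\|G\|_3\le CN^{2/3}$.

For the upper bound, let $\|F\|_3=\|G\|_3=1$. First consider radii $R\le\frac12$. On any interval of length $2$, at most one of the factors defining $w_1$ and $w_2$ differs from $1$. The functions $v_k^{\pm1}$ satisfy the hypothesis of Lemma~\ref{lemma:one}. We apply that lemma on each unit interval, after a translation and possibly with $f$ and $g$ interchanged. Summing with H\"older's inequality, we get the bound $C$.

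Let $\M_1$ be the supremum over $R>\frac12$. Then $\M_1(f,g)(x)\le(f*g)(2x)$. We have $w\le1+\phi_0$, $f\le F+f'$ and $g\le G+g'$, where
\[ f'=\sum_{k=1}^Nf_k,\quad f_k=F\phi_k(\cdot+4^k),\qquad g'=\sum_{k=1}^Ng_k,\quad g_k=G\phi_k(\cdot-4^k). \]
By H\"older's inequality, $\|f'\|_1,\|g'\|_1=o(1)$ and $\|g'\|_{3/2}\le C_N$, uniformly in $F$ and $G$.

Since $\M_1(F,G)\le C$ pointwise, $\|w\M_1(F,G)\|_{3/2}\le C+o(1)$. Since $f'$ is supported in $[-4^{N+1},0]$,
\[ \M_1(f',G)(x)\le C_N(1+|x|)^{-1}(f'*G)(2x). \]
Here $\|(1+|x|)^{-1}w\|_3\le C$ and $\|f'*G\|_3=o(1)$, so this term contributes $o(1)$. The same holds for $\M_1(F,g')$. Furthermore, $\|\M_1(f',g')\|_{3/2}\le\|f'\|_1\|g'\|_{3/2}=o(1)$.

Only $\phi_0\M_1(f',g')$ is left. On the support of $\phi_0$, the product $f_k(x-t)g_l(x+t)$ vanishes unless $k=l$ and $t\approx4^k$. Hence, on this set,
\[ \M_1(f',g')(x)\le C\max_k4^{-k}(f_k*g_k)(2x). \]
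By Young's inequality,
\[ 4^{-k}\|f_k*g_k\|_3\le4^{-k}\|f_k\|_{3/2}\|g_k\|_{3/2}\le C\|F\chi_{[-4^k-1,-4^k+1]}\|_3. \]
Summing cubes over $k$, we see that the maximum has $L^3$ norm at most $C$. Since $\|\phi_0\|_3\le C$, this gives $\|\phi_0\M_1(f',g')\|_{3/2}\le C$. Taking $\theta$ small completes the proof. \qed

\end{document}
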